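\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{The Incidence of Information:\\ Who Loses in Traffic Networks, and by How Much}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Route information given to some drivers changes the travel times of all of them. Work on the Informational Braess' Paradox determines when the recipients can lose, and the price of anarchy bounds the average loss. We determine the entire set of possible distributions of gains and losses. For every class of cost functions that contains the constants and is closed under changes of units, we give inequalities that are necessary and sufficient for a list of before-and-after costs of informed and uninformed users to result, to arbitrary accuracy, from additional information. The inequalities hold in all networks, and every list that satisfies them already arises in series-parallel networks. The same characterization holds for Bayesian signals, where two parallel roads suffice. For polynomial costs we derive sharp bounds. With affine costs, the total cost of the recipients rises by a factor of at most $4/3$, however few they are. If they account for a small share $\alpha$ of total travel time, the largest relative loss of everybody else is $(5/8+o(1))\sqrt{\alpha}$. Finally, we answer a question of Acemoglu, Makhdoumi, Malekian and Ozdaglar by identifying the two-terminal networks in which information can be very harmful to other users. In a series of nearly parallel networks the loss is $O(\alpha)$, uniformly in the network. In every other network it can be of order $\sqrt{\alpha}$.
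\end{abstract}

\section{Introduction}

A navigation service that shows a shortcut to its subscribers also affects drivers who never consult it. Those who were using the shortcut find it more crowded. Some of them move elsewhere and delay a third group, and so on through the network. To judge such a service, one needs to know who can lose from this adjustment and how large the losses can be.

\citet{AMMO} introduced a model for studying these effects. Each type of user knows a subset of the edges and takes a cheapest route among those it knows. They proved that, with one origin-destination pair, a type can never be hurt by learning more edges exactly when the network is a \emph{series of linearly independent} (SLI) networks. Few road networks are SLI, so the size and the incidence of the losses become the central issue. The price of anarchy bounds the total loss, but an example in their paper shows that it does not bound the inefficiency suffered by a single type. Their first open problem asks in which networks additional information is very harmful to the users who do not receive it.

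Our main result describes all the welfare effects that information can have. An \emph{outcome} lists, for each group $i$ of users, its size, its total cost $C_i$ before the change, the factor $\rho_i$ by which this cost is multiplied, and whether it belongs to the set $I$ of informed groups. Theorem~\ref{thm:main} shows that an outcome is attainable if and only if
\[
\sum_i C_i\,\hat q(\rho_i)\;\le\;\sum_{i\in I}C_i\rho_i+\sum_{j\notin I}C_j\,q(\rho_j)
\]
for every function $q$ in a simple family of concave functions. Here $\hat q$ is a convex transform of $q$ that depends only on the class of cost functions. The condition is necessary in every network, with any number of origin-destination pairs. It is sufficient even in series-parallel networks with one pair. If information consists of signals about an uncertain state, the set of attainable outcomes is the same, and all of it is attained on two parallel roads (Theorem~\ref{thm:bayes}).

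For polynomial costs, a single inequality describes the outcomes in which nobody gains (Theorem~\ref{thm:closed}). With affine costs and $1\le\rho_i\le2$ it reads
\[
\sum_{j\notin I}C_j\,\frac{4(\rho_j-1)^2}{\rho_j}\;\le\;\sum_{i\in I}C_i\,(4-3\rho_i).
\]
The right side is the slack in the familiar $4/3$ bound, computed for the informed users alone. All losses of the uninformed must be paid out of this slack, and small losses are charged only quadratically. Two sharp bounds follow, and they hold whether or not some users gain (Theorem~\ref{thm:severity}). First, the informed users as a whole never lose more than the price of anarchy, no matter how small their share. Second, if they account for a share $\alpha\to0$ of total travel time, the largest relative loss of the others is $(\kappa_d+o(1))\sqrt\alpha$ for costs of degree $d$. The constant is explicit, with $\kappa_1=5/8$ and $\kappa_4\approx1.66$. A small informed group can therefore cause delays far greater than its own entire travel time. With quartic costs, there is a five-edge network in which informing users who account for $1\%$ of travel time slows every other user by $15\%$.

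We then determine which networks with one origin-destination pair allow such disproportionate harm (Theorem~\ref{thm:topology}). If the network is a series of nearly parallel networks, the total delay caused is at most $4d$ times the new travel time of the informed users. Every other network obeys the square-root law. Moreover, when the informed users do not gain, every other network is exactly as bad as the worst network of any size. This classification is independent of the SLI property. The Wheatstone network protects the uninformed but not the informed, and some linearly independent networks do the opposite.

The topological study of Braess' paradox includes \citet{Mil06} for networks, and \citet{FGHPZ} and \citet{CWY} for general set systems. \citet{CHJT} extend the SLI characterization to several origin-destination pairs. These papers concern the sign of a change in cost. \citet{LRTW} bound its size for arbitrary cost functions in terms of the size of the network, and \citet{CSS07} study the maximum cost and the fairness of flows. Nearly parallel networks were introduced by \citet{Mil05} to characterize uniqueness of equilibrium with user-specific costs; see also \citet{RS}. Our Proposition~\ref{pro:minor} is a version of his forbidden-network theorem.

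The closest antecedent of our main result is the theorem of \citet{RT} and \citet{Rou03} that the price of anarchy is determined by the cost class. That theorem concerns the mean of the ratios $\rho_i$. Ours concerns their whole distribution, and it also accounts for the reactions of users whose information is unchanged. The proof of necessity refines the edge-by-edge argument of \citet{CSS04}, which corresponds to $q(y)=y$ and a single line below $\hat q$. The proof of sufficiency uses duality and a cyclic construction, in the spirit of the tightness proofs of \citet{Rou15} and \citet{Bilo} for atomic games. In the Bayesian model, \citet{WAO} compare differently informed populations within one equilibrium, while \citet{BCKS}, \citet{GHKK} and \citet{FBM} study the effect of public signals on total cost.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:graph} collects the graph theory. Section~\ref{sec:main} proves the characterization and its Bayesian extension. Section~\ref{sec:poly} treats polynomial costs, Section~\ref{sec:topology} classifies networks by the harm to other users, and Section~\ref{sec:conclusion} concludes. Two proofs are deferred to the Appendix.

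\section{Model}\label{sec:model}

We recall the model of \citet{AMMO} and then define the outcomes to be characterized.

\subsection{Environment}

Let $G=(V,\cE)$ be an undirected multigraph. Each edge has a continuous, nonnegative, nondecreasing cost function $c_e$. There are $K$ types of nonatomic users. Type $i\in[K]$ has a demand $s_i>0$, an origin, a destination, and an \emph{information set} $\cE_i\subseteq\cE$. Its \emph{routes} are the simple paths in $\cE_i$ from its origin to its destination, and we assume that it has at least one. A flow $f$ divides each demand among the routes of its type. We write $f_e^{(i)}$ for the flow of type $i$ on edge $e$, and $f_e=\sum_i f_e^{(i)}$. A route $r$ costs $\sum_{e\in r}c_e(f_e)$.

A flow is an \emph{Information Constrained Wardrop Equilibrium} (ICWE) if each type uses only its cheapest routes. As in every nonatomic congestion game, an equilibrium exists and all equilibria give the same edge costs (\citealp{BMW}; \citealp[Theorem~1]{AMMO}). Hence the equilibrium cost $c^{(i)}$ of type $i$ is well defined.

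A class $\cC$ of cost functions is \emph{admissible} if it contains the nonnegative constants and some nonconstant function, and if $c\in\cC$ implies that $x\mapsto\lambda c(\tau x)$ is in $\cC$ for all $\lambda,\tau>0$. Examples are the affine functions, the polynomials of degree at most $d$ with nonnegative coefficients, and the functions $a+bx^4$ used in traffic planning. We fix an admissible class and draw all edge costs from it.

\subsection{Information Expansions and Their Outcomes}

An \emph{expansion} consists of a nonempty set $I\subseteq[K]$ of \emph{informed} types and new information sets $\tilde\cE_i\supseteq\cE_i$, with $\tilde\cE_j=\cE_j$ for each \emph{uninformed} type $j\in U=[K]\setminus I$. Let $f$ and $\tilde f$ be equilibria before and after the expansion, with equilibrium costs $c^{(i)}$ and $\tilde c^{(i)}$. We assume $c^{(i)}>0$ and write
\[
t_e=c_e(f_e),\qquad \tilde t_e=c_e(\tilde f_e),\qquad C_i=s_ic^{(i)},\qquad \tilde C_i=s_i\tilde c^{(i)},\qquad \rho_i=\tilde C_i/C_i .
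\]
For a set $J$ of types, $C_J$ and $\tilde C_J$ are the corresponding sums, and $L_J=\sum_{j\in J}(\tilde C_j-C_j)^+$ is the \emph{loss} of $J$.

\begin{definition}[\textbf{Attainable Outcome}]
An \emph{outcome} is a list $(s_i,c^{(i)},\tilde c^{(i)})_{i\in[K]}$ with $s_i,c^{(i)}>0$ and $\tilde c^{(i)}\ge0$, together with a nonempty set $I\subseteq[K]$. It is \emph{attainable} if for every $\varepsilon>0$ there is a network with an expansion whose types can be divided into $K$ groups so that
\begin{itemize}
\item[(i)] group $i$ has total demand $s_i$;
\item[(ii)] every type in group $i$ has costs within $\varepsilon$ of $c^{(i)}$ before, and of $\tilde c^{(i)}$ after;
\item[(iii)] for $j\notin I$, every type in group $j$ is uninformed.
\end{itemize}
We use the notation $U$, $C_i$, $\tilde C_i$, $\rho_i$ and $L_J$ for outcomes as well.
\end{definition}

\begin{example}\label{ex:lever}
In the network $N_1$, edges $e_4$ and $e_5$ join the origin $O$ to the destination $D$. Edge $e_1$ joins $O$ to a third vertex, from which parallel edges $e_2,e_3$ lead to $D$. For $n\ge1$ let
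\[
c_{e_1}(x)=c_{e_4}(x)=x,\qquad c_{e_2}=0,\qquad c_{e_3}=n-\tfrac12,\qquad c_{e_5}=1 .
\]
Type 1 has demand $1$, knows $e_2,e_5$, and learns $e_1$. Type 2 has demand $n+\frac12$ and knows $e_1,e_3,e_4$. At first, type 2 sends $\frac12$ along $e_1e_3$ and $n$ along $e_4$, at cost $n$. After the expansion, type 1 takes $e_1e_2$, still at cost $1$, and all of type 2 takes $e_4$, at cost $n+\frac12$. Thus $C_1=\tilde C_1=1$, while the loss of type 2 exceeds $n/2$. Users on short trips have displaced users on long trips, who then congest a long road.
\end{example}

\section{Some Graph-Theoretic Notions}\label{sec:graph}

A network is \emph{two-terminal} if all types share one origin $O$ and one destination $D$. We then assume that every vertex and edge lies on a simple $O$--$D$ path. The blocks of such a network (its bridges and maximal biconnected subgraphs) are connected in series, and each has its own two terminals. A two-terminal network is \emph{series-parallel} if it can be built from single edges by series and parallel connections.

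\begin{definition}[\textbf{Series of Nearly Parallel Networks (SNP)}]
A two-terminal network is \emph{nearly parallel} if its graph is a union of one or more internally disjoint paths, called \emph{branches}, between two vertices, called \emph{poles}. The terminals may be any two vertices and need not be the poles. A two-terminal network is SNP if each of its blocks is nearly parallel.
\end{definition}

Parallel networks and the Wheatstone network are nearly parallel. The network $N_1$ is linearly independent, since each route has an edge of its own, but it is not SNP. We need one more network. In $N_2$, parallel edges $e_1,e_5$ join $O$ to a third vertex, parallel edges $e_2,e_3$ join that vertex to $D$, and $e_4$ joins $O$ to $D$. The following version of a result of \citet{Mil05} is proved in the Appendix.

\begin{proposition}\label{pro:minor}
If a two-terminal network is not SNP, then $N_1$ or $N_2$ can be obtained from it, up to interchanging $O$ and $D$, by deleting edges and contracting a forest.
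\end{proposition}

\section{Characterization of Attainable Outcomes}\label{sec:main}

This section first proves three lemmas, then combines them into the main theorem, and finally extends the theorem to Bayesian information.

\subsection{Three Key Lemmas}

\begin{definition}[\textbf{Test Function and Transform}]
A \emph{test function} is a continuous concave function $q:[0,\infty)\to\mathbb R$ such that $y-q(y)$ is nonnegative and nonincreasing. Let $Q(t,\tilde t)=t\,q(\tilde t/t)$ for $t>0$, and $Q(0,\tilde t)=\tilde t$. A pair $(\theta,\eta)$ of real numbers with $\theta\ge0$ is \emph{$q$-feasible} if
\begin{equation}\label{eq:feasible}
x\big(\theta c(\tilde x)+\eta c(x)\big)\le\tilde x\,Q\big(c(x),c(\tilde x)\big)\qquad\text{for all }c\in\cC\text{ and }x,\tilde x\ge0 .
\end{equation}
The \emph{transform} of $q$ is $\hat q(y)=\sup\{\theta y+\eta:(\theta,\eta)\text{ is $q$-feasible}\}$, with $\sup\emptyset=-\infty$.
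\end{definition}

Suppose that multiplying the flow on an edge by $z$ multiplies its cost by $y$. Then \eqref{eq:feasible} says that $\theta y+\eta\le zq(y)$. So $\hat q$ is the nondecreasing convex envelope of the points $(y,zq(y))$ that the class $\cC$ allows.

The function $Q$ is continuous, concave and positively homogeneous on $\mathbb R_+^2$, and hence superadditive. It is also nonincreasing in $t$. Indeed, $\tilde t-Q(t,\tilde t)$ is the product of $t$ and the value of $y-q(y)$ at $y=\tilde t/t$, and both factors are nonnegative and nondecreasing in $t$.

The first lemma gives the inequalities that every expansion satisfies.

\begin{lemma}\label{lem:necessary}
Consider an expansion, a test function $q$, and a $q$-feasible pair $(\theta_i,\eta_i)$ for each type $i$. Then
\[
\sum_i(\theta_i\tilde C_i+\eta_iC_i)\le\tilde C_I+\sum_{j\in U}Q(C_j,\tilde C_j).
\]
\end{lemma}

\begin{proof}
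Evaluate the old and new flows of type $i$ at the old and new costs:
\[
A_i=\sum_ef_e^{(i)}t_e,\qquad B_i=\sum_ef_e^{(i)}\tilde t_e,\qquad A_i'=\sum_e\tilde f_e^{(i)}t_e,\qquad B_i'=\sum_e\tilde f_e^{(i)}\tilde t_e .
\]
Every type may keep its old routes, and an uninformed type could have used its new routes from the start. Therefore
\begin{equation}\label{eq:revealed}
A_i=C_i\ \text{ and }\ B_i\ge B_i'=\tilde C_i\quad(i\in[K]),\qquad A_j'\ge C_j\quad(j\in U).
\end{equation}
Using $\theta_i\ge0$, then \eqref{eq:feasible}, and then the homogeneity and superadditivity of $Q$, we obtain
\begin{align*}
\sum_i(\theta_i\tilde C_i+\eta_iC_i)&\le\sum_e\sum_if_e^{(i)}(\theta_i\tilde t_e+\eta_it_e)\le\sum_ef_e\max_i(\theta_i\tilde t_e+\eta_it_e)\\
&\le\sum_e\tilde f_e\,Q(t_e,\tilde t_e)=\sum_i\sum_e\tilde f^{(i)}_eQ(t_e,\tilde t_e)\le\sum_iQ(A_i',\tilde C_i).
\end{align*}
Since $Q$ is nonincreasing in its first argument, the $i$th term of the last sum is at most $Q(0,\tilde C_i)=\tilde C_i$. For $i\in U$ it is at most $Q(C_i,\tilde C_i)$.
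\end{proof}

For the converse we ask which vectors $(A_i,B_i,A_i',B_i')_{i\in[K]}\in\mathbb R^{4K}$ can be assembled from single edges. Given $i,j\in[K]$, $c\in\cC$ and $x,\tilde x\ge0$, let $v(i,j,c,x,\tilde x)$ be the vector with
\[
A_i=xc(x),\qquad B_i=xc(\tilde x),\qquad A_j'=\tilde xc(x),\qquad B_j'=\tilde xc(\tilde x),
\]
and all other coordinates zero. It describes an edge used by $x$ units of group $i$ before the expansion and by $\tilde x$ units of group $j$ afterwards. Let $\cK$ be the convex cone generated by these vectors. For a given outcome, consider the following relaxation of \eqref{eq:revealed}:
\begin{equation}\label{eq:system}
\begin{aligned}
&A_i\le C_i,\qquad A_i-B_i\le C_i-\tilde C_i,\qquad B_i'\le\tilde C_i&&(i\in[K]),\\
&B_j'-A_j'\le\tilde C_j-C_j&&(j\in U).
\end{aligned}
\end{equation}
We call \eqref{eq:system} \emph{approximately solvable} if, for every $\delta>0$, it has a solution in $\cK$ once each right side is increased by $\delta$. The second lemma shows that test functions are the only obstacle to this.

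\begin{lemma}\label{lem:duality}
Suppose that an outcome satisfies
\begin{equation}\label{eq:main}
\sum_iC_i\,\hat q(\rho_i)\le\tilde C_I+\sum_{j\in U}C_j\,q(\rho_j)
\end{equation}
for every test function $q$. Then \eqref{eq:system} is approximately solvable.
\end{lemma}

\begin{proof}
Suppose not. The left sides of \eqref{eq:system} map $\cK$ onto a convex cone. Add the nonnegative orthant to this cone. The vector of right sides lies outside the closure of the sum, so some linear functional is nonnegative on the sum and negative at that vector. Its coefficients are nonnegative. Call them $\pi_i,\theta_i,\mu_i,\nu_j$, in the order of the four constraints. Put $\nu_j=0$ for $j\in I$, and $\eta_i=-\pi_i-\theta_i$. Evaluating the functional at the generators and at the right sides gives
\begin{align}
x\big(\theta_ic(\tilde x)+\eta_ic(x)\big)&\le\tilde x\big(\mu_jc(\tilde x)+\nu_j(c(\tilde x)-c(x))\big)\qquad\text{for all }i,j,c,x,\tilde x,\label{eq:sep1}\\
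\sum_iC_i(\theta_i\rho_i+\eta_i)&>\sum_jC_j\big(\mu_j\rho_j+\nu_j(\rho_j-1)\big).\label{eq:sep2}
\end{align}
Both remain true if every $\mu_j$ is increased slightly. After doing so and rescaling, we may assume $\min_j(\mu_j+\nu_j)=1$. Define
\[
q(y)=\min_j\{\mu_jy+\nu_j(y-1)\}.
\]
Then $y-q(y)=\max_j\{(1-\mu_j-\nu_j)y+\nu_j\}$ is nonincreasing. It is nonnegative, because one term in the maximum is a nonnegative constant. So $q$ is a test function, and $Q(t,\tilde t)=\min_j\{\mu_j\tilde t+\nu_j(\tilde t-t)\}$ for all $t,\tilde t\ge0$.

By \eqref{eq:sep1}, each pair $(\theta_i,\eta_i)$ is $q$-feasible. Hence the left side of \eqref{eq:sep2} is at most the left side of \eqref{eq:main}. On the right side of \eqref{eq:sep2}, the $j$th term is at least $C_jq(\rho_j)$. For $j\in I$ it is at least $\tilde C_j$, because then $\nu_j=0$ and $\mu_j\ge1$. This contradicts \eqref{eq:main}.
\end{proof}

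The third lemma turns a point of $\cK$ into a network.

\begin{lemma}\label{lem:realize}
If \eqref{eq:system} is approximately solvable, then the outcome is attainable in two-terminal series-parallel networks.
\end{lemma}

\begin{proof}
\textbf{Step 1: An exact solution for a nearby outcome.} Take a point of $\cK$ that solves \eqref{eq:system} up to $\delta$. Fix $i_0\in I$, and fix $c\in\cC$ and $0<x<\tilde x$ with $c(x)<c(\tilde x)$. For each $i$, add the multiple of $v(i,i_0,c,x,\tilde x)$ that lowers $A_i-B_i$ by $4\delta$. Every coordinate changes by $O(\delta)$. The last constraint in \eqref{eq:system} is unaffected, since $i_0\notin U$. Now replace $C_i$ by $C_i+R\delta$ and $\tilde C_i$ by $\tilde C_i+(R+2)\delta$, keeping the demands fixed. For a large constant $R$ independent of $\delta$, all inequalities in \eqref{eq:system} become strict. Since $\delta$ is arbitrary, it suffices to realize this modified outcome exactly.

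Our point is a finite sum $\sum_g\lambda_g\,v(i_g,j_g,c_g,x_g,\tilde x_g)$ with $\lambda_g>0$. By strictness and continuity, we may assume that all $x_g/s_{i_g}$ and $\tilde x_g/s_{j_g}$ are rational. The generator $v(i,i,1,s_i,0)$ raises $A_i$ and $B_i$ equally, and $v(i,i,1,0,s_i)$ raises $A_i'$ and $B_i'$ equally. Include multiples of these in the sum so that $A_i=C_i$ and $B_i'=\tilde C_i$. The other constraints of \eqref{eq:system} still hold, and they now give \eqref{eq:revealed}.

\textbf{Step 2: Resources.} Write $x_g=\tau m_gs_{i_g}$ and $\tilde x_g=\tau n_gs_{j_g}$, with a common $\tau>0$ and integers $0\le m_g,n_g\le N$. For each $g$, create $N$ resources $(g,l)$, $l\in\mathbb Z_N$, each with cost function $x\mapsto\lambda_g\tau\,c_g(2N\tau x)$. This function is in $\cC$. For $i\in[K]$ and $a\in\mathbb Z_N$, let
\[
S_{i,a}=\{(g,a+l):i_g=i,\ 1\le l\le m_g\},\qquad \tilde S_{i,a}=\{(g,a+l):j_g=i,\ 1\le l\le n_g\}.
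\]
If a demand $s_i/(2N)$ uses each set $S_{i,a}$, then resource $(g,l)$ has load $x_g/(2N\tau)$ and cost $\lambda_g\tau c_g(x_g)$. Call these the old costs. If the same demands use the sets $\tilde S_{i,a}$, the resource has cost $\lambda_g\tau c_g(\tilde x_g)$. Call these the new costs. Summing, we find that $S_{i,a}$ has old cost $A_i/s_i$ and new cost $B_i/s_i$, while $\tilde S_{i,a}$ has old cost $A_i'/s_i$ and new cost $B_i'/s_i$.

\textbf{Step 3: The network.} For each resource take two parallel edges, one with the cost function of the resource and one with cost zero. Connect these pairs in series to form a chain. Paths through the chain correspond to sets of resources. Let $G$ be the parallel connection of two copies of the chain, numbered $0$ and $1$.

Group $i$ consists of the types $(i,a,\sigma)$ with $a\in\mathbb Z_N$ and $\sigma\in\{0,1\}$, each of demand $s_i/(2N)$. The \emph{old route} of such a type is $S_{i,a}$ in chain $\sigma$, and its \emph{new route} is $\tilde S_{i,a}$ in chain $1-\sigma$. These two routes meet only at $O$ and $D$, so their union contains no other route. If $i\in U$, the type knows the edges of both routes throughout. If $i\in I$, it first knows only the old route and then learns the new one.

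When all types take their old routes, both chains have the old costs. This is an ICWE before the expansion, because $A_j'\ge A_j$ for $j\in U$. When all types take their new routes, both chains have the new costs. This is an ICWE after the expansion, because $B_i\ge B_i'$ for all $i$. Each type in group $i$ pays $C_i/s_i$ before and $\tilde C_i/s_i$ after.
\end{proof}

\subsection{Characterization of Attainable Outcomes}

\begin{theorem}[\textbf{Characterization of Attainable Outcomes}]\label{thm:main}
For every admissible class $\cC$, an outcome is attainable if and only if it satisfies \eqref{eq:main} for every test function $q$. More precisely:
\begin{itemize}
\item[(a)] Every outcome attainable in arbitrary networks, with any number of origin-destination pairs, satisfies these inequalities.
\item[(b)] Every outcome that satisfies them is attainable in two-terminal series-parallel networks.
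\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Part (a):} If no pair is $q$-feasible, there is nothing to prove. Otherwise choose a $q$-feasible pair for each group. Apply Lemma~\ref{lem:necessary} to an expansion that realizes the outcome within $\varepsilon$, giving each type the pair of its group. Let $\varepsilon\to0$, using the continuity and homogeneity of $Q$. Taking the supremum over the pairs then gives \eqref{eq:main}.

\textbf{Part (b):} Combine Lemmas~\ref{lem:duality} and~\ref{lem:realize}.
\end{proof}

\begin{remark}\label{rem:general}
The proof of Lemma~\ref{lem:necessary} uses only \eqref{eq:revealed}. So part (a) holds in directed networks, and in any nonatomic congestion game in which the strategy sets of the types in $I$ are enlarged. It also holds when the old flow of these types is any feasible flow, provided that $C_i$ denotes its total cost.

In particular, with $I=[K]$ the theorem describes all joint distributions of individual costs under a feasible flow and at equilibrium. Only $q(y)=y$ is then needed, since it is the largest test function. Let $\beta(\cC)$ be the supremum of $x(c(\tilde x)-c(x))/(\tilde xc(\tilde x))$. The pair $(1/\beta(\cC),-1/\beta(\cC))$ is feasible for this $q$, and it yields the classical bound $1/(1-\beta(\cC))$ on the price of anarchy.
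\end{remark}

\subsection{Extension to Bayesian Information}

Navigation services also report accidents and other uncertain conditions. To model this, let $\Omega$ be a finite set of states with a common prior $P$ of full support, and let edge $e$ have cost $c_e^\omega\in\cC$ in state $\omega$. Each type observes the cell containing $\omega$ in its own partition of $\Omega$. In equilibrium, on each cell it uses only routes of least conditional expected cost. The numbers $c^{(i)}$ and $\tilde c^{(i)}$ are now ex ante expected costs. An expansion refines the partitions of the informed types, and may also enlarge their information sets. Noisy signals, as in \citet{WAO}, are covered by including the signals in the state.

\begin{theorem}[\textbf{Bayesian Information}]\label{thm:bayes}
An outcome is attainable in the Bayesian model if and only if it satisfies \eqref{eq:main} for every test function. Every such outcome is attainable on two parallel edges that all users know.
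\end{theorem}

\begin{proof}
The Bayesian model is a congestion game whose resources are the pairs $(e,\omega)$, with costs $P(\omega)c_e^\omega\in\cC$. A strategy selects one route for each cell, so an expansion enlarges strategy sets. Necessity follows from Remark~\ref{rem:general}.

For sufficiency, apply Lemma~\ref{lem:duality} and Steps 1 and 2 of Lemma~\ref{lem:realize}. Call the two edges road $0$ and road $1$. For $\sigma\in\{0,1\}$, create a state $(k,\sigma)$ for each resource $k$, and one further state $(*,\sigma)$. The prior is uniform. In all these states road $1-\sigma$ is free. Road $\sigma$ has $|\Omega|$ times the cost function of $k$ in state $(k,\sigma)$, and a very large constant cost in state $(*,\sigma)$.

Take the types $(i,a,\sigma)$ and their demands from Step 3. After the expansion, the partition of this type consists of the cell
\[
H=\big(S_{i,a}\times\{\sigma\}\big)\cup\big(\tilde S_{i,a}\times\{1-\sigma\}\big)
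\]
and singletons. Outside $H$ the type takes the free road. On $H$, taking road $\sigma$ amounts to using the resources $S_{i,a}$ in copy $\sigma$, and taking road $1-\sigma$ amounts to using $\tilde S_{i,a}$ in copy $1-\sigma$. These two choices are the old and new routes of Step 3.

An uninformed type has the same partition before the expansion. An informed type initially cannot distinguish $H$ from $(*,1-\sigma)$. It therefore takes road $\sigma$ on that cell, and pays nothing in the additional state. The two equilibria of Step 3 are reproduced, with the same costs.
\end{proof}

\section{Sharp Bounds for Polynomial Costs}\label{sec:poly}

Fix a real number $d\ge1$. From now on we assume that $x^d\in\cC$ and that $c(x)/x^d$ is nonincreasing on $(0,\infty)$ for every $c\in\cC$. This covers the polynomials of degree at most $d$ with nonnegative coefficients, and the functions $a+bx^d$. Let $\beta=d\,(d+1)^{-1-1/d}$, so that the price of anarchy is $1/(1-\beta)$. Define
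\[
p(y)=\begin{cases}y^{1/d}(y-1)/\beta,&0\le y\le1,\\ (y-1)/\beta,&1\le y\le d+1,\\ y^{1+1/d},&y\ge d+1,\end{cases}
\qquad
\begin{aligned}
q_*(y)&=y^{-1/d}p(y),\\
h(y)&=p\big(\max\{y,\tfrac1{d+1}\}\big),\\
\varphi(y)&=h(y)-q_*(y),
\end{aligned}
\]
with $q_*(0)=-1/\beta$.

The pieces of $p$ are convex, and they join with slope $1/\beta$ at $y=1$ and $y=d+1$. So $p$ is convex, with its minimum at $1/(d+1)$. It follows that $h$ is convex and nondecreasing, and that $(y-1)/\beta\le h(y)\le p(y)$.

The function $q_*$ is continuously differentiable, concave on each piece, and equal to $y$ for large $y$. Hence it is a test function. Finally, $\varphi$ is convex with $\varphi(1)=\varphi'(1)=0$, so $\varphi\ge0$. For $y\ge1$ we have $\varphi(y)=(1-y^{-1/d})h(y)$. In particular,
\begin{equation}\label{eq:phi}
\varphi(y)=\frac{(y-1)(1-y^{-1/d})}{\beta}\quad\text{on }[1,d+1],\qquad\varphi(y)\sim\frac{(y-1)^2}{d\beta}\quad\text{as }y\downarrow1 .
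\end{equation}

\begin{theorem}[\textbf{Closed Form}]\label{thm:closed}
\leavevmode
\begin{itemize}
\item[(a)] Every attainable outcome satisfies
\begin{equation}\label{eq:budget}
\sum_{j\in U}C_j\,\varphi(\rho_j)\le\sum_{i\in I}C_i\big(\rho_i-h(\rho_i)\big).
\end{equation}
\item[(b)] An outcome with $\rho_i\ge1$ for all $i$ is attainable if and only if it satisfies \eqref{eq:budget}.
\item[(c)] An outcome with $I=[K]$ is attainable if and only if $\sum_iC_i\,h(\rho_i)^+\le\sum_iC_i\rho_i$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Part (a):} We show that every tangent line $\theta y+\eta$ of $h$ gives a $q_*$-feasible pair. If $c$ vanishes at a positive point, it vanishes identically and \eqref{eq:feasible} is trivial. By continuity we may therefore assume $x>0$ and $c(x)>0$. Put $y=c(\tilde x)/c(x)$ and $z=\tilde x/x$. If $y>1$, then $z\ge y^{1/d}$ and $q_*(y)>0$. If $y<1$, then $z\le y^{1/d}$ and $q_*(y)<0$. Also $q_*(1)=0$. In all cases
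\[
zq_*(y)\ge y^{1/d}q_*(y)=p(y)\ge h(y)\ge\theta y+\eta .
\]
Thus $\hat q_*\ge h$, and \eqref{eq:main} gives \eqref{eq:budget}.

\textbf{Part (b):} Let $q$ be any test function and let $(\theta,\eta)$ be $q$-feasible. Taking $c=1$, $x=1$, $\tilde x=0$ in \eqref{eq:feasible} gives $\theta+\eta\le0$. Taking the cost function $x^d$ with $x=1$, $\tilde x=y^{1/d}$ gives
\[
\theta y+\eta\le y^{1/d}q(y)\le y^{1+1/d}.
\]
So the line $\theta y+\eta$ lies below $h$ at $y=1$ and on $[d+1,\infty)$. As $h$ is linear in between, the line lies below $h$ on all of $[1,\infty)$. For $\rho\ge1$ we conclude that $\hat q(\rho)\le h(\rho)$ and $q(\rho)\ge\rho^{-1/d}\hat q(\rho)$. Hence
\[
\hat q(\rho)-q(\rho)\le(1-\rho^{-1/d})\,h(\rho)=\varphi(\rho).
\]
Therefore \eqref{eq:budget} implies \eqref{eq:main} for every $q$, and Theorem~\ref{thm:main} applies.

\textbf{Part (c):} The lines in part (b) are nondecreasing, so they are nonpositive on $[0,1]$. Thus $\hat q\le h^+$ for every $q$. Equality holds for $q(y)=y$, because every $q_*$-feasible pair is feasible for this $q$, and so is $(0,0)$.
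\end{proof}

We now bound the losses of the informed and of the uninformed separately. Let
\[
M=\max_{0\le y\le1}\Big\{y+\frac{y^{1/d}(1-y)}{\beta}\Big\},\qquad\kappa_d=\sqrt{d\beta M},\qquad\alpha=\frac{C_I}{C_{[K]}}.
\]
For $d=1$ we have $\beta=1/4$, $M=25/16$ and $\kappa_1=5/8$.

\begin{theorem}[\textbf{Severity of the Losses}]\label{thm:severity}
The following hold in both models of information.
\begin{itemize}
\item[(a)] Every expansion satisfies $\tilde C_I\le C_I/(1-\beta)$. The constant is best possible for every $\alpha\in(0,1]$.
\item[(b)] For every expansion and nonempty $J\subseteq U$, we have $\varphi(1+L_J/C_J)\le M\,C_I/C_J$. If no informed type gains, $M$ can be replaced by $1$.
\item[(c)] As $\alpha\to0$, the supremum of $L_U/C_U$ over all expansions with informed share $\alpha$ is $(\kappa_d+o(1))\sqrt\alpha$. So is the supremum of the relative increase in total cost.
\end{itemize}
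\end{theorem}

\begin{proof}
\textbf{Part (a):} Use $\varphi\ge0$ and $h(\rho)\ge(\rho-1)/\beta$ in \eqref{eq:budget}. For tightness, take one informed group with ratio $1/(1-\beta)\in[1,d+1]$ and, if $\alpha<1$, one uninformed group with ratio $1$. Both sides of \eqref{eq:budget} vanish, so Theorem~\ref{thm:closed}(b) applies.

\textbf{Part (b):} The function $\rho-h(\rho)$ increases on $[0,1/(d+1)]$, as does $\rho-p(\rho)$, and it decreases on $[1,\infty)$. So its maximum is $M$, and its maximum on $[1,\infty)$ is $1$. Also $\varphi(\max\{\rho,1\})\le\varphi(\rho)$. By Jensen's inequality, the left side of \eqref{eq:budget} is at least $C_J\,\varphi(1+L_J/C_J)$.

\textbf{Part (c):} The upper bound on $L_U/C_U$ follows from part (b) and \eqref{eq:phi}. By part (a), the informed types add only $O(\alpha)$ to the relative increase in total cost. The Appendix gives a matching family of examples on one nine-edge network, with a single informed type. By Theorems~\ref{thm:main} and~\ref{thm:bayes}, their outcomes are also attainable on two Bayesian roads.
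\end{proof}

By Remark~\ref{rem:general}, part (a) has a second reading. Suppose that a fleet of any size commits to routes of its choice, and all other users adjust. The fleet cannot bring its total cost below $1-\beta$ times what it pays in equilibrium.

\section{Characterization of Harm to Other Users}\label{sec:topology}

The informed users can gain at most $C_I$. It is therefore natural to call information \emph{very harmful} in a network $G$ if $L_U/C_I$ is unbounded over all costs in $\cC$, demands, information sets and expansions on $G$. Some restriction on the costs is needed for this notion to distinguish between networks. On two parallel edges with costs $1$ and $x^d$, let a demand $1-\delta$ know only the second edge, and let a demand $\delta$ on the first edge learn of it. Then $L_U/C_I\to d$ as $\delta\to0$.

\begin{theorem}[\textbf{Characterization of Very Harmful Information}]\label{thm:topology}
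Information is very harmful in a two-terminal network $G$ if and only if $G$ is not SNP. More precisely:
\begin{itemize}
\item[(a)] If $G$ is SNP, every expansion satisfies
\[
L_{[K]}\le4d\,\tilde C_I\le\frac{4d}{1-\beta}\,C_I .
\]
\item[(b)] If $G$ is not SNP, then for every $\rho\in(1,d+1]$ there is an expansion on $G$ with two types in which type $1$ learns one edge, type $2$ is uninformed, and
\[
\rho_1=1,\qquad\rho_2=\rho,\qquad\varphi(\rho)=C_1/C_2 .
\]
Thus the second bound of Theorem~\ref{thm:severity}(b) holds with equality, and $L_U/C_I\sim\sqrt{d\beta/\alpha}\to\infty$ as $\rho\downarrow1$.
\end{itemize}
\end{theorem}

The idea of part (a) is that each branch of a nearly parallel network acts as a two-way switch, and a user who changes route flips switches in pairs. We give each switch a weight that bounds the harm done by flipping it. We then show that uninformed users can pass congestion on only to switches of equal or smaller weight.

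\begin{proof}
\textbf{Part (a):} The second inequality is Theorem~\ref{thm:severity}(a). For the first, \eqref{eq:revealed} gives $L_{[K]}\le\sum_ef_e(\tilde t_e-t_e)^+$. So it suffices to prove
\begin{equation}\label{eq:block}
\sum_ef_e(\tilde t_e-t_e)^+\le4d\sum_{i\in I}\sum_e\tilde f_e^{(i)}\tilde t_e .
\end{equation}
Both sides add over blocks, and a cheapest known route is cheapest within each block. We may therefore assume that $G$ is nearly parallel. For a set $S$ of edges, write $t(S)$ and $\tilde t(S)$ for its old and new costs.

\textbf{Step 1: Branches are switches.} The terminals in the interior of a branch $P$, if any, cut it into segments. A route uses each segment entirely or not at all. Of two segments that meet at a terminal, it uses exactly one. Coloring the segments alternately gives a partition $P=P^0\cup P^1$ of the edges of $P$, with one part possibly empty, such that $r\cap P\in\{P^0,P^1\}$ for every route $r$.

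Consequently, the symmetric difference $r\triangle r'$ of two routes is a union of whole branches. Their number is even, because $r\triangle r'$ has even degree at a pole. It is at most four, because at most two branches have an interior terminal, and each route contains at most one of the remaining branches. If it is four, then $r$ contains a branch $P_3$ and $r'$ contains a branch $P_4$, neither with an interior terminal. Exchanging $P_3$ and $P_4$ then gives two more routes. In every case, the branches of $r\triangle r'$ can be divided into pairs so that, for each pair $\{P,P'\}$,
\begin{equation}\label{eq:pairs}
r\triangle(P\cup P')\ \text{ and }\ r'\triangle(P\cup P')\ \text{ are routes contained in }r\cup r'.
\end{equation}

\textbf{Step 2: Weights.} Let $\Delta_P$ be the increase in the total flow on routes $r$ with $r\cap P=P^1$. Name the two parts so that $\Delta_P\ge0$. The flow rises by $\Delta_P$ on each edge of $P^1$ and falls by $\Delta_P$ on each edge of $P^0$. Put
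\[
\gamma_P=t(P^1)-t(P^0),\qquad\tilde\gamma_P=\tilde t(P^1)-\tilde t(P^0),\qquad\ell=\sum_P\min\{\tilde t(P^0),\tilde t(P^1)\}.
\]
Then $\tilde\gamma_P\ge\gamma_P$. Call $P$ \emph{loaded} if $\tilde\gamma_P>\gamma_P$. Let $w_P=\ell+\tilde\gamma_P^+$ if $P$ is loaded, and $w_P=0$ otherwise.

An edge with $\tilde t_e>t_e$ lies in $P^1$ for some loaded branch $P$. For such an edge we have $t_e\ge(f_e/\tilde f_e)^d\,\tilde t_e$, and so
\[
f_e(\tilde t_e-t_e)\le f_e\big(1-(f_e/\tilde f_e)^d\big)\tilde t_e\le d\,(\tilde f_e-f_e)\,\tilde t_e=d\,\Delta_P\,\tilde t_e .
\]
For a loaded branch, $\tilde t(P^1)\le w_P$. Hence the left side of \eqref{eq:block} is at most $d\sum_P\Delta_Pw_P$.

\textbf{Step 3: Charging the informed users.} Couple the old and new flows of each type in any way, so that each user has an old route $r$ and a new route $r'$. Let $\epsilon_P=1$ if the user switches from $P^0$ to $P^1$, let $\epsilon_P=-1$ for the reverse switch, and let $\epsilon_P=0$ otherwise. Then $\sum_P\Delta_Pw_P$ is the total of $\sum_P\epsilon_Pw_P$ over all users.

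Consider an uninformed user and one of the pairs $\{P,P'\}$ from Step 1. This user knows the routes in \eqref{eq:pairs} both before and after the expansion. Therefore
\[
\epsilon_P\gamma_P+\epsilon_{P'}\gamma_{P'}\ge0\ge\epsilon_P\tilde\gamma_P+\epsilon_{P'}\tilde\gamma_{P'} .
\]
The pair can contribute positively only if one member, say $P$, is loaded and has $\epsilon_P=1$. Comparing the two ends of the display then shows that $\epsilon_{P'}=-1$ and that $P'$ is loaded. The right inequality gives $\tilde\gamma_P\le\tilde\gamma_{P'}$, so $w_P\le w_{P'}$. Thus $\sum_P\epsilon_Pw_P\le0$ for every uninformed user.

For an informed user, at most four branches have $\epsilon_P=1$, and $\tilde t(r')\ge\ell+\sum_{P:\epsilon_P=1}\tilde\gamma_P^+$. Hence $\sum_P\epsilon_Pw_P\le4\,\tilde t(r')$. Summing over all users proves \eqref{eq:block}.

\textbf{Part (b):} First let $G$ be $N_1$ or $N_2$. Use the information sets of Example~\ref{ex:lever}, and set
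\[
\zeta=(d+1)^{-1/d},\qquad b=\frac{d}{(d+1)(\rho-1)},\qquad s_1=1,\qquad s_2=\frac{\zeta}{1-\rho^{-1/d}},
\]
\[
c_{e_1}(x)=x^d,\qquad c_{e_2}=0,\qquad c_{e_3}=b-\frac1{d+1},\qquad c_{e_4}(x)=\rho b\Big(\frac{x}{s_2}\Big)^d,\qquad c_{e_5}=1 .
\]
We have $c_{e_3}\ge0$ because $\rho\le d+1$.

Before the expansion, type 1 has a single route, of cost $1$. Type 2 sends $\zeta$ along $e_1e_3$ and $s_2-\zeta=\rho^{-1/d}s_2$ along $e_4$. Both of its routes cost $b$. After the expansion, type 1 takes $e_1e_2$ and type 2 takes $e_4$. Both routes of type 1 then cost $1$. Both routes of type 2 cost $\rho b$, since $1+b-1/(d+1)=\rho b$. So these flows are equilibria. We have $C_1=\tilde C_1=1$ and, by \eqref{eq:phi}, $C_2=s_2b=1/\varphi(\rho)$.

For any other network that is not SNP, apply Proposition~\ref{pro:minor}. Give the contracted edges cost zero and put them in all information sets. Put the deleted edges in none. Each route of $N_1$ or $N_2$ lifts to a route of $G$ by adding contracted edges. Conversely, each known route of $G$ contains the edges of a known route of the small network, and so costs at least as much. Hence both equilibria lift, with the same costs. The asymptotic formula follows from \eqref{eq:phi}.
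\end{proof}

The protection in part (a) is specific to information about edges. By Theorem~\ref{thm:bayes}, signals about the state produce the outcomes of part (b) on two parallel roads.

\section{Concluding Remarks}\label{sec:conclusion}

We have characterized the distributions of gains and losses that additional information can produce. They depend only on the class of cost functions, and they are the same for information about routes and information about states. With polynomial costs, the recipients as a whole are protected by the price of anarchy. The other users are exposed to losses of the order of the square root of the informed share. Among two-terminal networks, exactly the SNP networks rule out such losses from route information.

Several questions remain.
\begin{itemize}
\item The construction in Theorem~\ref{thm:main} splits each group into many types and uses large networks. Which outcomes are attainable in a given network, or with a single informed type?
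\item Theorem~\ref{thm:topology} assumes one origin-destination pair. Which placements of several pairs keep the harm proportional to $C_I$?
\item Our bounds are worst-case bounds. How close do calibrated road networks, in which short and long trips share edges, come to the square-root law?
\end{itemize}

\section{Appendix}

\subsection{Proofs of Section \ref{sec:graph}}

\subsubsection{Proof of Proposition \ref{pro:minor}}

Let $T$ be the triangle with two of its edges doubled. Any choice of two distinct terminals in $T$ gives $N_1$ or $N_2$, up to interchanging $O$ and $D$. A \emph{model} of $T$ in a graph is a partition of the vertices into three connected parts, together with five edges that join the parts as in $T$.

Let $G'$ be a block of $G$ that is not nearly parallel, and let $x,y$ be its terminals. It suffices to find a model in $G'$ with $x$ and $y$ in different parts. We can then add the earlier blocks to the part of $x$ and the later blocks to the part of $y$, contract a spanning tree of each part, and delete all remaining edges except the five.

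\textbf{Step 1: $G'$ has a model of $T$.} Since $G'$ is biconnected and is neither an edge nor a cycle, it contains three internally disjoint paths between two vertices $u,v$. Extend them to a maximal family of such paths, with union $\Theta$. As $G'\ne\Theta$, there is a path $W$ with distinct ends in $\Theta$ that has no edge or interior vertex in $\Theta$. By maximality, one end $w$ lies in the interior of a branch $P_1$.

The other end $w'$ lies on $P_1$ or in the interior of another branch. In the first case we may assume, by symmetry, that it lies between $u$ and $w$, possibly at $u$. In either case, contract the section of its branch from $u$ to $w'$. Now $u$ and $w$ are joined by $W$ and by a section of $P_1$. The rest of $P_1$ joins $w$ to $v$, and two other branches join $u$ to $v$. This is a subdivision of $T$. So $T$ is a minor of the connected graph $G'$, and a model exists.

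\textbf{Step 2: Separating $x$ and $y$.} Suppose that both lie in the same part $Z$. By Menger's theorem there are two disjoint paths from $\{x,y\}$ to the complement of $Z$. Grow their initial sections into a partition of $Z$ into connected sets $X\ni x$ and $Y\ni y$. Each of $X,Y$ has an edge leaving $Z$, and some edge $e$ joins $X$ to $Y$.

The part $Z$ meets three or four of the five model edges, including at least one to each other part. If $X$ meets none of them, substitute its edge leaving $Z$ for a model edge to the same part. Do likewise for $Y$. Now both sets meet a model edge.

If one of them, say $X$, meets exactly one, move $X$ into the part at the other end of that edge and use $e$ in place of that edge. Otherwise each meets exactly two. In that case merge the two parts other than $Z$, which are adjacent, and take $X$, $Y$ and the merged part, with these four edges and $e$. In both cases we obtain a model that separates $x$ from $y$. \qed

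\subsection{Proofs of Section \ref{sec:poly}}

\subsubsection{Proof of the Lower Bound in Theorem \ref{thm:severity}(c)}

Let $y$ attain the maximum that defines $M$. Since $\beta<1$, we have $0<y<1$. Fix $\rho\in(1,d+1]$. The network is the parallel connection of four parts:
\begin{itemize}
\item an edge $e_1$ followed by parallel edges $e_2,e_3$;
\item an edge $e_4$;
\item parallel edges $e_5,e_6$ followed by parallel edges $e_7,e_8$;
\item an edge $e_9$.
\end{itemize}
Give $e_1,\dots,e_4$ the costs from the proof of Theorem~\ref{thm:topology}(b), multiplied by $y$. Let type 2 be as in that proof. Put $b'=(1-y)/(\rho-1)$ and $s_4=y^{1/d}/(\rho^{1/d}-1)$, and let
\[
c_{e_5}(x)=x^d,\qquad c_{e_6}=c_{e_7}=0,\qquad c_{e_8}(x)=b'(x/s_4)^d,\qquad c_{e_9}=1+b' .
\]
Type 1 has demand $1$, knows the route $e_5e_7$, and learns $e_1e_2$. Type 3 has demand $y^{1/d}$ and knows $e_9$ and $e_5e_8$. Type 4 has demand $s_4$ and knows only $e_6e_8$.

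Before the expansion, type 1 pays $1$ and type 4 pays $b'$. Type 3 takes $e_9$, and both of its routes cost $1+b'$. After the expansion, type 1 takes $e_1e_2$ and type 3 takes $e_5e_8$. Then $e_5$ costs $y$ and $e_8$ costs $\rho b'$. So both routes of type 1 cost $y$, and both routes of type 3 cost $y+\rho b'=1+b'$. Type 2 behaves as in the proof of Theorem~\ref{thm:topology}(b). Thus both flows are equilibria.

We have $C_I=1$, $\rho_2=\rho_4=\rho$, $\rho_3=1$, and
\[
C_2=\frac{y}{\varphi(\rho)},\qquad C_4=\frac{\rho^{-1/d}\,y^{1/d}(1-y)}{\beta\,\varphi(\rho)},\qquad C_3=O\Big(\frac1{\rho-1}\Big).
\]
As $\rho\downarrow1$, \eqref{eq:phi} gives $C_U\sim C_2+C_4\sim d\beta M/(\rho-1)^2$. Hence $\alpha\sim(\rho-1)^2/\kappa_d^2$, and by continuity every small value of $\alpha$ occurs. Both $L_U/C_U$ and the relative increase in total cost are asymptotic to $\rho-1\sim\kappa_d\sqrt\alpha$. \qed

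\end{document}
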